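# A minimal set of differential equations to compute a suite of variational chaos indicators

Claude

*Autonomous unpublished manuscript*

## Abstract

Separating regular from chaotic orbits in a stellar or planetary system often calls for several variational chaos indicators, whose cost depends largely on the differential equations carried along each orbit. In a potential of $n$ dimensions, the program `LP-VIcode` computes ten indicators with $8n^2+4n+2$ such equations. We show that the same values follow exactly from $2n^2+n+1$ equations, and that no exact code for general smooth potentials can use fewer. The count falls from 42 to 11 in two dimensions, and from 86 to 22 in three. We also find the minimum for each Generalized Alignment Index. The main part of the new system is polynomial in its unknowns, remains regular at turning points, and gives a symplectic propagator with any integrator. Away from turning points it needs only $n(n-1)/2$ second derivatives of the potential, which is again the least possible. All the results are analytical.

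## 1. Introduction

Models of galaxies are often assembled from large libraries of orbits (Schwarzschild 1979), and their evolution depends on which of those orbits are chaotic. Chaos also governs the long-term fate of planetary systems (Laskar 1990). It is commonly detected with variational chaos indicators (CIs hereinafter), which follow the growth and alignment of deviation vectors (DVs) along an orbit. Since different CIs respond at different speeds, several are often computed together.

Carpintero et al. (2014, hereinafter CMD14) wrote `LP-VIcode` for this purpose. Its library holds the Lyapunov Indicators (LIs, Benettin et al. 1980), the MEGNO and its slope estimator SElLCE (Cincotta et al. 2003), the SALI (Skokos 2001), the GALI (Skokos et al. 2007), the FLI and the OFLI (Froeschlé et al. 1997; Fouchard et al. 2002), the spectra of stretching numbers and their distance (SSN and SD, Voglis et al. 1999), and the RLI (Sándor et al. 2004). Its main feature is that the CIs share equations, which saved up to 40 per cent of the computing time. With all ten enabled, it integrates $4n+1$ DVs, two quadratures for the MEGNO, and one more DV on the shadow orbit of the RLI. These are $8n^2+4n+2$ equations, besides those of the orbits.

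Other economies are known. The equations can be integrated with better schemes (Skokos and Gerlach 2010) or replaced by neighbouring orbits (Manda et al. 2025). All the DVs follow from the $4n^2$ entries of the fundamental matrix, which current packages provide (e.g. Bovy 2026). The symplectic property lowers this number to $n(2n+1)$ (e.g. Habib and Ryne 1995). Smaller systems exist when only the Lyapunov exponents or their sums are wanted (Rangarajan et al. 1998; Partovi 1999; Shah and Tiomkin 2026).

The closest earlier idea is the classical reduction to normal variational equations and quadratures (Deprit and Henrard 1967; Morales-Ruiz 1999; Aparicio-Monforte and Weil 2012). It uses the tangent to the orbit as a known solution, and the number $n(2n-1)$ is implicit in it as the dimension of the reduced group. Its usual moving frames are singular where the velocity, or one of its components, vanishes.

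To our knowledge, none of these works gives a lower bound on the equations that a list of CIs requires. Counting the dimension of a group does not give one. Potentials produce only very special variational equations, and an index such as the GALI might depend on fewer variables than the DVs from which it is defined.

Here we determine the exact minimum. We build regular systems that attain it, and we prove that every smaller system fails on potentials arbitrarily close to the given one.

## 2. Structure of the method

### 2.1. The main loop

Let $n\ge2$, and let $q(t)$ be an orbit, other than an equilibrium, of a potential $\Phi$ which is smooth near it. We write $v=\dot q$, $a=-\nabla\Phi(q)$, and $S(t)$ for the Hessian of $\Phi$ at $q(t)$. A DV $\xi=(x,y)$ obeys

$$\dot x=y,\qquad \dot y=-S(t)\,x. \tag{1}$$

The flow vector $f=(v,a)$ is a nonzero solution. Any two solutions conserve the symplectic product

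$$\omega(\xi,\xi')=x\cdot y'-y\cdot x'=\xi^{T}J\xi'.$$

Outputs are produced at times $t_i=ih$ in a finite interval $[0,T]$. On a step $[\tau,\tau+h]$, let $P(t)$ be the propagator of Eq. (1) from $\tau$ to $t$. It is symplectic, and $P(t)f(\tau)=f(t)$. The method integrates just enough unknowns to know the action of $P$ on the DVs. It then advances the DVs by multiplication, evaluates the CIs, and starts a new step.

### 2.2. Indicators

The GALI is

$$\mathrm{GALI}_k=\frac{\|\xi_1\wedge\dots\wedge\xi_k\|}{\|\xi_1\|\cdots\|\xi_k\|},\qquad 2\le k\le 2n,$$

and $\mathrm{GALI}_2=\tfrac12\,\mathrm{SALI}\,(4-\mathrm{SALI}^2)^{1/2}$. The largest LI is $\mathrm{LI}_1=t^{-1}\ln(\|\xi_1(t)\|/\|\xi_1(0)\|)$.

The LIs, SALI, GALI, FLI, OFLI, SSN and SD depend only on $f$ and the DVs at the output times. Normalization and orthonormalization are done at those times, so the three groups of DVs in CMD14 need no separate equations. We disregard saturation, which only shortens the list of CIs.

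For the MEGNO, let $\rho=\ln\|\xi\|$. Integrating by parts (cf. Mestre et al. 2011), $Y=(2/t)\int_0^t s\dot\rho\,ds$ equals $2\rho-(2/t)\int_0^t\rho\,ds$. Its average is therefore $\overline Y=K_2/t$, where

$$\dot K_1=\rho,\qquad \dot K_2=2\rho-2K_1/t,\qquad K_1(0)=K_2(0)=0. \tag{2}$$

These two equations do not involve $S$. The SElLCE is a fit to $\overline Y$, and we count it as part of the MEGNO.

The RLI is the running average, over the output times, of $|\tilde\lambda-\lambda|$. Here $\lambda$ and $\tilde\lambda$ are the largest LIs of the base orbit and of a nearby shadow orbit.

### 2.3. Counting the equations

We regard the orbit, and the shadow orbit if there is one, as given. A *perturbation of step $i$* is a smooth function $\delta\Phi$ with two properties:

- its value and gradient vanish along the orbits;
- it vanishes identically near their positions at all times outside $(t_{i-1},t_i)$.

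It leaves the orbits unchanged but alters the DVs. A general-purpose code must handle $\Phi+\delta\Phi$ as well as $\Phi$, and we ask this only for $\delta\Phi$ in an arbitrarily small $C^\infty$ neighbourhood of zero.

A code *uses $d$ equations in step $i$* if a perturbation $\delta\Phi$ of that step affects the outputs at $t\ge t_i$ only through a vector $\Psi(\delta\Phi)\in\mathbb R^d$. This must hold whatever perturbations are added in later steps, and $\Psi$ must be continuous on finite-dimensional linear families.

For a system of $d$ differential equations, $\Psi$ is its solution at the end of the step. The definition allows nonlinear equations, unlimited memory, full knowledge of the orbits, and any calculation at the output times.

## 3. Management of the differential equations

Let $\kappa^2$ bound $\|S\|$ along the orbits. In this section we choose the unit of time so that $\kappa=1$; the CIs may be evaluated afterwards in any units. The matrix of Eq. (1) then has norm at most one, so

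$$\|P(t)-I\|\le e^{h}-1. \tag{3}$$

### 3.1. Any number of deviation vectors

Define

$$d_k=\frac{k(4n-k-1)}{2}.$$

Thus $d_1=2n-1$, $d_2=4n-3$, and $d_{2n-1}=d_{2n}=n(2n-1)$.

**Proposition 1.** *If $h\le\ln(3/2)$, any $k\le2n$ DVs can be propagated through a step with $d_k$ equations.*

*Proof.* We may assume $k\le 2n-1$, since the case $k=2n-1$ will give the whole of $P$. Take an orthonormal basis $e_0,\dots,e_{2n-1}$ such that $e_0$ is parallel to $f(\tau)$ and the span of $e_0,\dots,e_k$ contains the DVs. Put $p_b=P(t)e_b$. The vector $p_0$ is known from the orbit.

Each $p_b$ is determined by its coordinates $c_{lb}=\omega(e_l,p_b)$. For $1\le b\le k$ we retain as unknowns only those with $l\ge b$. Their number is $\sum_{b=1}^k(2n-b)=d_k$. Conservation of $\omega(p_j,p_b)$ gives

$$\sum_{l=0}^{2n-1}(p_j\cdot e_l)\,c_{lb}=\omega(e_j,e_b),\qquad 0\le j<b.$$

Once $p_0,\dots,p_{b-1}$ are known, this is a linear system for the $b$ omitted coordinates of $p_b$. Its matrix is a principal submatrix of $P^T$ in the chosen basis. By Eq. (3) it lies within $1/2$ of the identity, so its inverse has norm at most 2.

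All the $p_b$ are thus recovered in turn, as smooth functions of $t$ and the retained unknowns. Eq. (1) then gives the derivatives of those unknowns. ∎

### 3.2. The whole suite

When the whole propagator is wanted, there is a system which needs no such recursion. Write

$$P=\begin{pmatrix}A&B\\ C&F\end{pmatrix},\qquad G=\begin{pmatrix}U&E^T\\ E&R\end{pmatrix},$$

with $U=CA^{-1}$, $E=A^{-1}$ and $R=-A^{-1}B$. Because $P$ is symplectic, $G$ is symmetric and $F-UB=E^T$. Hence every solution of Eq. (1) satisfies

$$G(t)\begin{pmatrix}x(t)\\ y(\tau)\end{pmatrix}=\begin{pmatrix}y(t)\\ x(\tau)\end{pmatrix}. \tag{4}$$

From $\dot A=C$, $\dot B=F$ and $\dot C=-SA$ we obtain $\dot U=-S-U^2$, $\dot E=-EU$ and $\dot R=-EE^T$. This is the classical Riccati system (Reid 1972). In components it reads

$$\dot G_{bc}=-S_{bc}-\sum_{l=1}^{n}G_{lb}G_{lc},\qquad G(\tau)=\begin{pmatrix}0&I\\ I&0\end{pmatrix}, \tag{5}$$

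where $S_{bc}=0$ if $b>n$ or $c>n$.

We now use Eq. (4) to delete rows and columns of $G$. Suppose that $r$ independent solutions of Eq. (1) are known, and let them be the columns of $Z=\binom{Z_x}{Z_y}$. One is always $f$, and each further independent first integral supplies another through its Hamiltonian vector field. Eq. (4) becomes $GV=W$, with

$$V=\begin{pmatrix}Z_x(t)\\ Z_y(\tau)\end{pmatrix},\qquad W=\begin{pmatrix}Z_y(t)\\ Z_x(\tau)\end{pmatrix}.$$

Choose a set $\mathcal J$ of $r$ pivot rows, and let $\mathcal N$ be the remaining ones. The symmetry of $G$ gives

$$G_{\mathcal{NJ}}=G_{\mathcal{JN}}^T=(W_{\mathcal N}-G_{\mathcal{NN}}V_{\mathcal N})V_{\mathcal J}^{-1},\qquad G_{\mathcal{JJ}}=(W_{\mathcal J}-G_{\mathcal{JN}}V_{\mathcal N})V_{\mathcal J}^{-1}. \tag{6}$$

**Proposition 2.** *Let $\gamma=\|Z(\tau)Z_{\mathcal J}(\tau)^{-1}\|$, and suppose that*

$$\gamma\,(e^h-1)\le 1/2. \tag{7}$$

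*Then Eqs. (5) with $b,c\in\mathcal N$, closed by Eq. (6), determine $P$ throughout the step. They are $(2n-r)(2n-r+1)/2$ equations, quadratic in the unknowns, and $\|G\|\le3$ on their solution. A pivot with $\gamma^2\le1+r(2n-r)$ always exists.*

*Proof.* Since $\gamma\ge1$, Eqs. (3) and (7) give $\|P-I\|\le1/2$. Therefore

$$G=\begin{pmatrix}C&F\\ I&0\end{pmatrix}\begin{pmatrix}A&B\\ 0&I\end{pmatrix}^{-1}$$

exists, and its two factors have norms at most $3/2$ and $2$.

Next, $V(t)-Z(\tau)$ consists of the upper block of $(P-I)Z(\tau)$ and a zero lower block. By Eq. (7), $V_{\mathcal J}(t)Z_{\mathcal J}(\tau)^{-1}$ stays within $1/2$ of the identity, so Eq. (6) is regular. The true block $G_{\mathcal{NN}}$ solves the closed system, and by uniqueness it is the solution. The propagator is recovered as

$$P=\begin{pmatrix}I&0\\ U&I\end{pmatrix}\begin{pmatrix}E^{-1}&0\\ 0&E^T\end{pmatrix}\begin{pmatrix}I&-R\\ 0&I\end{pmatrix}. \tag{8}$$

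Finally, choose $\mathcal J$ to maximize $|\det Z_{\mathcal J}(\tau)|$, as is usual for graph bases (e.g. Mehrmann and Poloni 2012). By Cramer's rule, the rows of $Z(\tau)Z_{\mathcal J}(\tau)^{-1}$ outside $\mathcal J$ have entries of modulus at most one. This gives the bound on $\gamma$. ∎

For a general potential, $r=1$ and there are $n(2n-1)$ equations. This system has three useful properties.

1. **Turning points.** When $v$ vanishes, the pivot falls on a component of $a(\tau)$. The same step size works along the whole orbit.
2. **Second derivatives.** When the pivot is one of the first $n$ indices, the corresponding row and column of $S$ are never read. Only $n(n-1)/2$ entries remain. Such a pivot satisfies Eq. (7) on every short enough step with $v(\tau)\ne0$.
3. **Invariants.** Eq. (8) is symplectic for any symmetric $G$ with $E$ invertible, and Eq. (6) enforces $Pf(\tau)=f(t)$ on the computed orbit. Apart from rounding, the symplectic products of the DVs and their energy offsets $\omega(f,\xi)$ are conserved, whatever the truncation error.

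One evaluation of the right-hand sides takes $2n^3+O(n^2)$ multiplications, and the MEGNO adds one $n\times n$ linear solve. With a dense Hessian, the DVs of CMD14 take $4n^3+O(n^2)$. The plain fundamental matrix also takes $2n^3$, so our gain over it lies in the number of unknowns and of second derivatives.

## 4. Results

### 4.1. The least number of equations

We call $\xi_1,\dots,\xi_k$ *generic* if any $\min(k+1,2n)$ of the vectors $f,\xi_1,\dots,\xi_k$ are independent, and no two of them have a vanishing symplectic product. Random orthonormal initial DVs are generic with probability one, and the property persists in time. We take the DV of the shadow orbit to be generic too.

A *bend* is a time at which $v$ and $a$ are independent and the position is one that the orbits visit only once during $[0,T]$. Self-crossings at other times do no harm.

**Theorem.** *Let $1\le k\le2n$, and let $\xi_1,\dots,\xi_k$ be generic. Consider a list of CIs containing their $\mathrm{GALI}_k$, or $\mathrm{LI}_1$ if $k=1$. Assume that every DV it uses on the base orbit lies in their span and is not parallel to $f$. Let $\kappa h<\ln(3/2)$. Suppose that step $i$ and some later step each contain in their interior a bend of every orbit used.*

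*(a) The least number of equations that an exact code can use in step $i$ is*

$$d_*=d_k+2\,\epsilon_{\rm M}+(2n-1)\,\epsilon_{\rm R},$$

*where $\epsilon_{\rm M}$ and $\epsilon_{\rm R}$ equal 1 if the list contains the MEGNO and the RLI, respectively, and 0 otherwise. For all ten CIs, $d_*=2n^2+n+1$. Every code with fewer equations errs by at least some $c>0$ on one of the allowed potentials, where $c$ does not depend on the code.*

*(b) Let $k=2n$. Suppose that a code sees the potential on the base orbit only through the orbit itself and $s$ combinations $\operatorname{tr}(B_l(t)S(t))$. The matrices $B_l$ are piecewise smooth in $t$ and may depend on previous readings. If the code is exact, then $s\ge n(n-1)/2$.*

The SALI may replace $\mathrm{GALI}_2$, so it needs exactly $4n-3$ equations. The index $\mathrm{GALI}_{2n}$ alone needs as many as the whole propagator. On steps that admit a pivot among the first $n$ indices, the system of Section 3.2 attains both bounds on the base orbit at once.

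We first show that a perturbation can move all the relevant variables independently. We then show that later outputs reveal them.

### 4.2. The effect of a perturbation

Consider a step $[\tau,\tau']$ containing a bend. Take an open interval $\mathcal I$ around the bend on which $v$ and $a$ remain independent. Make it so short that a thin tube around $q(\mathcal I)$ meets the orbits only along $q(\mathcal I)$.

A *control* is a smooth symmetric matrix $\sigma(t)$, compactly supported in $\mathcal I$, with $\sigma v=0$. With a cutoff $\phi$ equal to one near zero, the formula

$$\delta\Phi(q(t)+u)=\tfrac12\,\phi(|u|)\,u^T\sigma(t)u,\qquad u\perp v(t),$$

defines a perturbation of the step. It is linear in $\sigma$, and it replaces $S$ by $S+\sigma$.

Let $\mathcal M$ be the manifold of symplectic matrices that send $f(\tau)$ to $f(\tau')$. Its tangent vectors at $P$ are $PJX$, where $X$ belongs to

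$$\mathcal X=\{X=X^T:\ Xf(\tau)=0\},\qquad \dim\mathcal X=n(2n-1).$$

Fix a DV $\xi$ not parallel to $f$, with $\xi(\tau)$ given, and put $\chi(t)=\int_\tau^t\rho\,(1,\ln s)\,ds\in\mathbb R^2$.

**Lemma 1.** *There are arbitrarily small controls at which the derivative of $\sigma\mapsto(P(\tau'),\chi(\tau'))\in\mathcal M\times\mathbb R^2$ is onto.*

Related results for the transverse part of $P$ on one energy surface are due to Rifford and Ruggiero (2012) and Lazrag et al. (2016). We also need the remaining directions and the two integrals. The proof uses the maximal-rank device of control theory (Krener 1974).

*Proof.* A variation $\delta\sigma$ produces

$$\delta P(t)=P(t)JX(t),\qquad X(t)=\int_\tau^tP^T(\delta\sigma\oplus0)P\,ds .$$

It also produces $\delta\rho(t)=\mu_t(X(t))$, where $\mu_t(X)=\nabla\rho(\xi(t))\cdot P(t)JX\xi(\tau)$.

*Step 1: an annihilating covector.* Let $\mathcal R_t(\sigma)\subset\mathcal X\times\mathbb R^2$ be the space of all the pairs $(X(t),\delta\chi(t))$. It is already filled by variations supported before $t$. Between $t$ and $t'>t$, these undergo the invertible transport

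$$(X,\delta\chi)\mapsto\Big(X,\ \delta\chi+\int_t^{t'}\mu_s(X)\,(1,\ln s)\,ds\Big).$$

Hence $\dim\mathcal R_t(\sigma)$ does not decrease with $t$. Its maximum over all controls, large or small, is a nondecreasing integer, and is therefore constant on some $[t_1,t_2]\subset\mathcal I$. Let $\sigma_0$ attain it at $t_1$.

Suppose that a nonzero covector $(\Lambda_1,\alpha,\beta)$ annihilates $\mathcal R_{t_1}(\sigma_0)$. From now on, let $t\in(t_1,t_2)$, and let $\sigma$ be any control equal to $\sigma_0$ up to $t_1$. By maximality, $\mathcal R_t(\sigma)$ is the transport of $\mathcal R_{t_1}(\sigma_0)$. It is thus annihilated by $(\Lambda(t),\alpha,\beta)$, where

$$\Lambda(t)=\Lambda_1-\int_{t_1}^tg(s)\mu_s\,ds,\qquad g(s)=\alpha+\beta\ln s.$$

We identify a symmetric matrix $Q$ with the form $\tfrac12\xi^TQ\xi$, and use the Poisson bracket $\{b,c\}=\nabla b^TJ\nabla c$. For a smooth family with $Q(t)f(t)=0$, put $\langle Q\rangle=\Lambda(t)(P^TQP)$. Let $D$ be the total time derivative along $\dot x=y$, $\dot y=-(S+\sigma_0)x$, and let $N=\tfrac12x^T(\sigma-\sigma_0)x$. Since $PJP^T=J$, we have $\mu_t(P^TQP)=\{\rho,Q\}(\xi(t))$, and so

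$$\frac{d}{dt}\langle Q\rangle=\langle DQ+\{Q,N\}\rangle-g\,\{\rho,Q\}(\xi(t)). \tag{9}$$

For smooth fields $\eta(t),\zeta(t)$ orthogonal to $v(t)$, define

$$\ell_\eta=\eta\cdot x,\qquad m_\eta=D\ell_\eta=\dot\eta\cdot x+\eta\cdot y.$$

Then $\{m_\eta,\ell_\zeta\}=-\eta\cdot\zeta$. Variations concentrated just before $t$ show that

$$\langle\ell_\eta\ell_\zeta\rangle=0. \tag{10}$$

We shall use the following freedom. Adding to $\sigma$ a bump of fixed height and vanishing width gives $N(t)$ any admissible value, while $P(t)$ and $\Lambda(t)$ are unchanged in the limit.

*Step 2: $\alpha=\beta=0$.* Take $|\eta|=1$, $\ell=\ell_\eta$ and $m=m_\eta$. Eqs. (9) and (10) give

$$2\langle\ell m\rangle=g\,\{\rho,\ell^2\}(\xi(t)).$$

Differentiate once more. On the left, $N$ enters only through $\langle\{\ell m,N\}\rangle$, which vanishes by Eq. (10). On the right, it enters only through $g\{\{\rho,\ell^2\},N\}$. Adding $\ell^2$ to $N(t)$ therefore shows that

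$$0=g\,\{\{\rho,\ell^2\},\ell^2\}=4g\,\ell^2\,\frac{\|\xi\|^2-2(\eta\cdot y)^2}{\|\xi\|^4} \tag{11}$$

at $\xi(t)$, for every $\sigma$.

If $(\alpha,\beta)\ne0$, then $g$ has at most one zero. Moreover, $x$ cannot stay parallel to $v$ on an interval. Indeed, $x=bv$ in Eq. (1) gives $\ddot b\,v+2\dot b\,a=0$, so $b$ would be constant and $\xi$ parallel to $f$. We can thus choose $t$ and $\eta$ such that $g\ell\neq0$ under $\sigma_0$.

Now add a narrow pulse proportional to $\eta\eta^T$, with integral $c\,\eta\eta^T$, just before $t$. In the limit it changes $(x,y)$ into $(x,y-c\ell\eta)$. For large $c$ this contradicts Eq. (11). Hence $g=0$.

*Step 3: $\Lambda_1=0$.* Let $\mathcal A$ be the set of families $Q$ for which $\langle Q\rangle=0$ for all $t$ and $\sigma$. It is closed under sums and under multiplication by smooth functions of $t$, and it contains every $\ell_\eta\ell_\zeta$. By Eq. (9) and the freedom in $N(t)$, it is also closed under $Q\mapsto DQ$ and $Q\mapsto\{Q,\ell_\zeta^2\}$.

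First, $\tfrac12D^2(\ell_\eta^2)=m_\eta^2+\ell_\eta Dm_\eta$ belongs to $\mathcal A$. Its bracket with $\ell_\zeta^2$ is $-4(\eta\cdot\zeta)\ell_\zeta m_\eta$ plus a multiple of $\ell_\zeta\ell_\eta$. Let $\eta$ run through an orthonormal frame of $v^\perp$. Take $\zeta=\eta$, and then $\zeta=\eta+\eta'$ with $\eta'$ another member of the frame. It follows that every $\ell_\zeta m_\eta$ is in $\mathcal A$.

Next, let $\nu$ be the unit vector along the part of $a$ orthogonal to $v$, and put $z=Dm_\nu$. Then $\tfrac12D^3(\ell_\nu^2)=3m_\nu z+\ell_\nu Dz$ belongs to $\mathcal A$. Its bracket with $\ell_\zeta^2$ is $-6(\nu\cdot\zeta)\ell_\zeta z$ plus multiples of $\ell_\zeta m_\nu$ and $\ell_\zeta\ell_\nu$. As before, every $\ell_\zeta z$ is in $\mathcal A$.

Let $\mathcal L$ be the set of families of linear forms that vanish at $f(t)$. It is invariant under $D$, and it is generated by the $\ell_\eta$, the $m_\eta$ and $z$. To see the latter, note that the coefficient of $y$ in $z$ is $2\dot\nu$, and $\dot\nu\cdot v=-\nu\cdot a\ne0$. Given any form in $\mathcal L$, subtracting a multiple of $z$ makes its coefficient of $y$ orthogonal to $v$. Subtracting some $m_\eta$ then leaves some $\ell_\zeta$.

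We have thus shown that $\ell_\zeta\mathcal L\subset\mathcal A$. If $b\mathcal L\subset\mathcal A$, then $(Db)\mathcal L\subset\mathcal A$, because $(Db)c=D(bc)-b\,Dc$. Applying this twice gives $\mathcal L\cdot\mathcal L\subset\mathcal A$. These products span all the $Q$ with $Qf=0$, so $\Lambda_1=0$.

*Step 4: smallness.* The covector is zero, which is a contradiction. Hence $\mathcal R_{t_1}(\sigma_0)$ is the whole space, and so is $\mathcal R_{\tau'}(\sigma_0)$. Choose variations whose images form a basis. The determinant of their images at the control $\varepsilon\sigma_0$ is real analytic in $\varepsilon$ and nonzero at $\varepsilon=1$. It is therefore nonzero for arbitrarily small $\varepsilon$. ∎

### 4.3. The information contained in the GALI

Fix an output time. In this subsection $x_1,\dots,x_k\in\mathbb R^{2n}$ denote DVs at that time, and $\Gamma$ is the group of symplectic matrices that fix $f$. Write $\mathcal G(x)$ for $\mathrm{GALI}_k(x_1,\dots,x_k)$, or for $1/\|x_1\|$ if $k=1$.

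**Lemma 2.** *Let $x_1,\dots,x_k$ be generic, and let $x'_1,\dots,x'_k$ be their images under an element of $\Gamma$. Assume that $x'_l\notin\operatorname{span}(f,x_j)$ for $l\ne j$. If $L_0$ is symplectic and $\mathcal G(Lx)=\mathcal G(Lx')$ for all $L$ in a neighbourhood of $L_0$ in $L_0\Gamma$, then $x'_j=x_j$ for every $j$.*

*Proof.* Both sides are real analytic in $L$, so they agree on the connected component of $L_0$. This component contains

$$L_s=L_0\big(I+s\,u\,\omega(u,\cdot)\big)$$

for all real $s$ and all $u$ with $\omega(u,f)=0$.

Suppose that $x'_j\notin\operatorname{span}(f,x_j)$, and let $\mathcal K=\{u:\omega(u,f)=\omega(u,x_j)=0\}$. A form $\omega(\cdot,w)$ vanishes on $\mathcal K$ only if $w\in\operatorname{span}(f,x_j)$. Avoiding finitely many proper subspaces, we can thus choose $u\in\mathcal K$ with

$$\omega(u,x_l)\ne0\quad(l\ne j),\qquad \omega(u,x'_l)\ne0\quad(\text{all } l).$$

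If $2\le k<2n$, we can also require $u\notin\operatorname{span}(x_1,\dots,x_k)$. Otherwise this span would contain $\mathcal K\oplus\mathbb Rx_j$, which is the hyperplane $\omega(\cdot,x_j)=0$. It would then equal that hyperplane, contrary to $\omega(x_l,x_j)\neq0$.

As $s\to\infty$, the norm of $L_sx_j$ stays constant, while the norms of all the other $L_sx_l$ and of all the $L_sx'_l$ grow linearly. The wedge products are affine in $s$, since $u\wedge u=0$. For $k=2n$ they are constant. For $2\le k<2n$, the wedge product of the $L_sx_l$ does grow linearly, because $u$ is independent of the $x_l$ and some $\omega(u,x_l)\neq0$.

In every case, including $k=1$, we obtain $\mathcal G(L_sx')/\mathcal G(L_sx)=O(1/s)$. This is a contradiction, so $x'_j\in\operatorname{span}(f,x_j)$ for all $j$.

Since $\omega(f,x'_j)=\omega(f,x_j)\ne0$, it follows that $x'_j=x_j+b_jf$. The equalities $\omega(x'_l,x'_j)=\omega(x_l,x_j)$ then give $b_j=b\,\omega(f,x_j)$, with a single constant $b$. Thus $x'=T_bx$, where $T_b=I+b\,f\,\omega(f,\cdot)$ belongs to a one-parameter subgroup of $\Gamma$.

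Iterating $\mathcal G(LT_bx)=\mathcal G(Lx)$ gives $\mathcal G(L_0T_{mb}x)=\mathcal G(L_0x)>0$ for every positive integer $m$. If $b\ne0$, all the vectors $L_0T_{mb}x_j$ grow without bound and align with $\pm L_0f$. The left side would then tend to zero. Hence $b=0$. ∎

### 4.4. Proof of the Theorem

*Sufficiency in (a).* Proposition 1 propagates the DVs of the base orbit with $d_k$ equations, and the DV of the shadow orbit with $d_1=2n-1$. Eq. (2) adds two equations for the MEGNO.

*Necessity in (a).* Call *data* the values at $t_i$ of $\xi_1,\dots,\xi_k$, together with $K_1,K_2$ if $\epsilon_{\rm M}=1$, and the shadow DV if $\epsilon_{\rm R}=1$.

The kernel of the derivative of $P\mapsto(P\xi_1,\dots,P\xi_k)$ on $\mathcal M$ corresponds to the symmetric matrices that annihilate $f,\xi_1,\dots,\xi_k$. The rank of this map is therefore

$$n(2n-1)-\tfrac12(2n-k)(2n-k-1)=d_k.$$

By Eq. (2), $K_1(t_i)$ and $K_2(t_i)$ are, up to constants, the integrals over the step of $\rho$ and of $2\rho\,[1-\ln(t_i/s)]$. They are thus an invertible affine function of $\chi$. The controls of the two orbits act independently.

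Lemma 1 now provides an affine family of arbitrarily small perturbations of step $i$, labelled by $\theta$ in a closed ball of $\mathbb R^{d_*}$ centred at zero, on which the data are injective. Shrink the ball so that the DVs of any two members satisfy the condition $x'_l\notin\operatorname{span}(f,x_j)$ of Lemma 2. Genericity makes this possible.

Apply Lemma 1 again in the later step, ending at $t_j$. It gives a second compact family of small perturbations, under which the propagator $L$ from $t_i$ to $t_j$ covers an open subset of its coset $L_0\Gamma$. This happens independently for each orbit.

Suppose that $\theta$ and $\theta'$ give the same true outputs at all $t\ge t_i$, for every member of the second family. Then their data coincide:

- Lemma 2 shows that the DVs of the base orbit coincide at $t_i$.
- The value $\overline Y(t_i)$ gives $K_2(t_i)$. By Eq. (2), $t_j\overline Y(t_j)$ equals $K_2(t_i)-2K_1(t_i)\ln(t_j/t_i)$ plus terms determined by the DV at $t_i$. Hence the values of $K_1(t_i)$ coincide too.
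- The RLI at $t_{j-1}$ and $t_j$ gives $|\tilde\lambda-\lambda|$ at $t_j$, and $\lambda$ is common to $\theta$ and $\theta'$. Varying $L$ on the base orbit alone makes $\lambda$ take more than one value, because the norm of its DV is analytic in $L$ and unbounded along a suitable $L_s$. The values of $\tilde\lambda$ must then be equal. Lemma 2 with $k=1$ shows that the shadow DVs coincide.

Therefore $\theta=\theta'$.

Now let a code use $d<d_*$ equations. We argue as in the theory of nonlinear widths (DeVore et al. 1989). By the Borsuk–Ulam theorem, a continuous map from the sphere $S^{d_*-1}$ to $\mathbb R^d$ takes equal values at some antipodal pair. Thus $\Psi(\theta)=\Psi(-\theta)$ for some $\theta$ on the boundary of the ball, and the code cannot distinguish these two potentials.

Consider the largest difference between the true outputs used above for $\theta$ and $-\theta$, maximized over the second family. It is continuous and positive on the sphere, so it has a minimum $2c>0$. The code errs by at least $c$ on one of the two potentials.

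*Part (b).* The symmetric matrices $\Sigma$ with $\Sigma v=0$ form a space of dimension $n(n-1)/2$. Suppose that $s$ is smaller, and take the $B_l(t)$ of the unperturbed run. On a subinterval of $\mathcal I$, the conditions $\operatorname{tr}(B_l\Sigma)=0$ are smooth and of constant rank on this space. They therefore have a smooth nonzero solution $\Sigma(t)$.

Multiply it by a narrow nonnegative bump to obtain a control $\sigma$ with $\int P^T(\sigma\oplus0)P\,dt\ne0$. For small $\varepsilon\ne0$, the control $\varepsilon\sigma$ changes the propagator but none of the readings. By Lemmas 1 and 2, some perturbation of the later step makes the two true values of $\mathrm{GALI}_{2n}$ differ, while the code returns the same value for both. ∎

### 4.5. The Hénon–Heiles potential

Table 1 lists the counts for the dimensions of the two test potentials of CMD14.

**Table 1.** Equations needed for all ten CIs, apart from those of the two orbits.

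| Method | General $n$ | $n=2$ | $n=3$ |
|---|---|---|---|
| `LP-VIcode` | $8n^2+4n+2$ | 42 | 86 |
| One shared fundamental matrix | $4n^2+2n+2$ | 22 | 44 |
| Symplectic parametrization of that matrix | $2n^2+3n+2$ | 16 | 29 |
| This paper (minimum) | $2n^2+n+1$ | 11 | 22 |

For the potential $\Phi=\tfrac12|q|^2+q_1^2q_2-\tfrac13q_2^3$ (Hénon and Heiles 1964), take $\mathcal J=\{1\}$. The six equations for the propagator are

$$\dot G_{bc}=-(1-2q_2)\,\delta_{b2}\delta_{c2}-G_{1b}G_{1c}-G_{2b}G_{2c},\qquad 2\le b\le c\le4,$$

where

$$G_{1b}=\frac{W_b-G_{b2}\,v_2(t)-G_{b3}\,a_1(\tau)-G_{b4}\,a_2(\tau)}{v_1(t)}$$

and $(W_2,W_3,W_4)=(a_2(t),v_1(\tau),v_2(\tau))$. Each step starts with $G_{24}=1$ and the other five unknowns equal to zero. Only one second derivative appears.

Trapped orbits with energy below $1/6$ stay in $|q|<1$, and the eigenvalues of $S$ are $1\pm2|q|$. We may thus take $\kappa=\sqrt3$. For the step $h=0.05$ of CMD14, $e^{\kappa h}-1<0.091$, while the best pivot has $\gamma\le2$. Condition (7) therefore holds at every point of all these orbits.

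### 4.6. The triaxial NFW potential

For the triaxial halo of Vogelsberger et al. (2008), away from its centre, the propagator needs 15 equations in place of the 78 which CMD14 devote to the DVs of the base orbit. With the pivot on $v_1$, only $\Phi_{22}$, $\Phi_{23}$ and $\Phi_{33}$ are evaluated.

If the halo is axisymmetric, the angular momentum gives $r=2$ wherever it is independent of the energy. Proposition 2 then leaves 10 equations, with a single second derivative when both pivots are among the first three indices. This agrees with the Theorem, which concerns codes that assume no symmetry.

## 5. Conclusions

The sharing of equations introduced in `LP-VIcode` can be carried to an exact limit. Its ten CIs need $2n^2+n+1$ equations besides those of the orbits, about a quarter of the original number, and each $\mathrm{GALI}_k$ needs $k(4n-k-1)/2$. The new systems reproduce the same CIs for the same initial DVs. The whole propagator can be obtained while also evaluating the least possible number of second derivatives.

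The lower bounds concern exact finite-time values and codes meant for general smooth potentials. They do not exclude smaller systems that work to a fixed tolerance, give only asymptotic exponents, or are written for one particular potential. The method has not been implemented, so its saving in computing time remains to be measured.
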